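\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\ca}{\mathcal A}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Normalized ground states: a short proof]{A short proof of the existence and stability of normalized ground states for the Kawahara equation and fourth order NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Posukhovskyi and Stefanov on the existence and spectral stability of normalized ground states for the Kawahara equation and two fourth order Schr\"odinger equations. One argument covers the three models, in all dimensions and in the full range of parameters.

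Young's inequality attaches a non-negative linear operator to every function in the energy space. It follows that any non-zero weak limit of a minimizing sequence, once normalized, is a minimizer. Thus dichotomy, sub-additivity and the Brezis--Lieb lemma are not needed. Spectral stability follows from the Cauchy--Schwarz inequality, without index counting and without the original hypothesis $\dpr{\cl_+^{-1}\phi}{\phi}\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solitary waves of the generalized Kawahara equation
\begin{equation}\label{kaw}
u_t+u_{xxxxx}+bu_{xxx}-(|u|^{p-1}u)_x=0,\qquad x\in\R,
\end{equation}
which originates in the theory of plasma and capillary-gravity waves \cite{Kaw}, and of the fourth order Schr\"odinger equations
\begin{align}
iu_t+\De^2u+b\,\p_{x_1}^2u-|u|^{p-1}u&=0,\qquad x\in\R^d,\label{mixed}\\
iu_t+\De^2u+b\,\De u-|u|^{p-1}u&=0,\qquad x\in\R^d.\label{pure}
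\end{align}
In \cite{PS}, the second order term of \eqref{mixed} is written as $\epsilon(\vec b\cdot\nabla)^2u$. A rotation brings it to the form above, with $b=\epsilon|\vec b|^2$, so the case $\epsilon=-1$ treated there is $b\le0$.

We handle the three equations together by setting, respectively,
$$
\ca=\p_x^4+b\p_x^2\ \ (d=1),\qquad \ca=\De^2+b\p_{x_1}^2,\qquad \ca=\De^2+b\De .
$$
Traveling waves $\phi(x+\om t)$ of \eqref{kaw} and standing waves $e^{-i\om t}\phi(x)$ of \eqref{mixed}, \eqref{pure}, with $\phi$ real, then share the profile equation
\begin{equation}\label{profile}
\ca\phi+\om\phi-|\phi|^{p-1}\phi=0 .
\end{equation}
A \emph{normalized wave} of mass $\la>0$ is a solution of the problem
\begin{equation}\label{var}
\left\{
\begin{array}{l}
\displaystyle I[u]=\frac12\dpr{\ca u}{u}-\frac1{p+1}\int_{\R^d}|u|^{p+1}dx\to\min,\\[3mm]
u\in S_\la:=\{u\in H^2(\R^d):\ u\text{ real},\ \|u\|_{L^2}^2=\la\}.
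\end{array}\right.
\end{equation}
Its stability is governed by the operators
$$
\cl_+=\ca+\om-p|\phi|^{p-1},\qquad \cl_-=\ca+\om-|\phi|^{p-1}.
$$

\subsection{Previous results}
\subsubsection{The Kawahara model}
Levandosky \cite{L} studied waves of \eqref{kaw} with prescribed speed and charted their stability, in part numerically. Posukhovskyi and Stefanov \cite{PS} constructed the normalized waves for both signs of $b$. They prove strict sub-additivity of the infimum in \eqref{var}, and then exclude vanishing and dichotomy in Lions' concentration compactness alternative \cite{Lions}. For stability, they show that $\dpr{\cl_+^{-1}\phi}{\phi}\le0$ and apply the instability index theory of \cite{KKS,LZ}. This last step uses the extra hypothesis
\begin{equation}\label{VK}
\dpr{\cl_+^{-1}\phi}{\phi}\ne0 .
\end{equation}

\subsubsection{The fourth order NLS models}
The same scheme is applied in \cite{PS} to \eqref{mixed} and \eqref{pure}. Minimizers for \eqref{pure} were also obtained in \cite{BCSN} for $b\le0$, and in \cite{LZZ,BFJ,FJMM} for $b>0$. The shortest compactness argument that we know for this problem is that of Boussa\"id, Fern\'andez and Jeanjean \cite[Section 2]{BFJ}. They split a minimizing sequence into its weak limit and a remainder by the Brezis--Lieb lemma, renormalize the remainder, and eliminate it by sub-additivity.

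Stefanov, Tsolias, Cuevas-Maraver and Kevrekidis \cite{STCK} treat both NLS models for $b>0$, $d\ge2$. They obtain spectral stability without \eqref{VK}, by passing to the product $\cl_-\cl_+$. Thus, for NLS, the observation that \eqref{VK} can be dropped is not new. Their reduction relies on the block structure of the NLS linearization, which the Kawahara problem lacks.

\subsection{Main results: Kawahara waves}
Theorems \ref{t1}--\ref{t4} below contain Theorems 1--4 of \cite{PS}, with \eqref{VK} removed. Spectral stability is meant in the sense of Definition \ref{def}.

\begin{theorem}[Existence]\label{t1}
Let $b\in\R$ and $1<p<9$. There is $\la_*=\la_*(b,p)\in[0,\infty)$, with $\la_*=0$ if $p<5$, such that the problem \eqref{var} for the model \eqref{kaw} has a minimizer whenever $\la>\la_*$. Every such minimizer lies in $H^5(\R)$ and is a classical solution of \eqref{profile} for some $\om>0$.
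\end{theorem}

\begin{theorem}[Stability]\label{t2}
Every minimizer $\phi$ in Theorem \ref{t1} is weakly non-degenerate, that is, $\phi\perp \operatorname{Ker}\cl_+$. The wave $\phi(x+\om t)$ is a spectrally stable solution of \eqref{kaw}.
\end{theorem}

\subsection{Main results: fourth order NLS waves}

\begin{theorem}[Mixed derivatives]\label{t3}
Let $d\ge1$, $b\le0$ and $1<p<1+\frac8d$. There is $\la_*=\la_*(b,p,d)\in[0,\infty)$, with $\la_*=0$ if $p<1+\frac8{d+1}$, such that the problem \eqref{var} for the model \eqref{mixed} has a minimizer whenever $\la>\la_*$. Every such minimizer $\phi$ lies in $H^4(\R^d)\cap L^{p+1}(\R^d)$, solves \eqref{profile} for some $\om>0$, and is weakly non-degenerate. The wave $e^{-i\om t}\phi$ is spectrally stable.
\end{theorem}

\begin{theorem}[Pure Laplacian]\label{t4}
Theorem \ref{t3} holds for the model \eqref{pure}, with the condition $p<1+\frac8{d+1}$ replaced by $p<1+\frac4d$.
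\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item There are no minimizers for $\la<\la_*$, see Section \ref{s:steps}. Hence our range of masses contains the one in \cite{PS}.
\item The central step is Lemma \ref{key}, which bounds the energy by the quadratic form of a linear operator. Since a linear problem is insensitive to normalization, we never have to ask whether mass escapes to infinity. The same lemma gives the Euler--Lagrange equation and $\cl_-\ge0$. Beyond basic integration and Hilbert space theory, the proofs use only the Sobolev, Gagliardo--Nirenberg and Rellich theorems.
\item Lemma \ref{key} is a form of the classical duality between nonlinear ground states and Keller's problem of optimal potentials \cite{Ke,LT,CFL}. In \cite{CFL}, the nonlinear problem is solved first, with the Brezis--Lieb lemma, and duality then gives the potential. We argue in the opposite direction. For a direct construction of optimal potentials from non-vanishing eigenfunctions, in the Dirac setting, see \cite{GV}.
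\item The stability proof starts from the standard fact that the linearized energy vanishes on unstable eigenvectors, see for instance \cite{KP}. We do not decide whether \eqref{VK} always holds.
\end{itemize}

Section \ref{s:prelim} fixes notation, proves regularity and states the eigenvalue problems. The waves are constructed in Section \ref{s:var}, and their stability is proved in Section \ref{s:stab}.

\section{Preliminaries}\label{s:prelim}

Throughout, $1<p<1+\frac8d$, or equivalently
$$
0<s:=\frac{d(p-1)}2<4 .
$$
We write $\|\cdot\|$ for the $L^2$ norm. The bracket $\dpr{f}{g}=\int f\bar g$ also denotes the pairing of $H^{-2}$ with $H^2$.

\subsection{Function spaces and standard inequalities}
We use the Sobolev embedding $H^t(\R^d)\subset L^q(\R^d)$, where $0\le t<\frac d2$ and $\frac1q=\frac12-\frac td$, and the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|\nabla u\|^2\le\|\De u\|\,\|u\|,\qquad \int|u|^{p+1}\le C\|\De u\|^{s/2}\|u\|^{p+1-s/2}.
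\end{equation}
On a unit cube $K$, the embedding $H^2(K)\subset L^{p+1}(K)$ is compact, since $d(\frac12-\frac1{p+1})=\frac s{p+1}<2$.

Let $u\in H^2$ and $c_1,c_2\in\R$. By H\"older's inequality and \eqref{GN}, the operator $\ch=\ca+c_1-c_2|u|^{p-1}$ is bounded from $H^2$ to $H^{-2}$, and $\dpr{\ch f}{g}$ is a Hermitian form. All operators of this type are understood in this sense. For real $f,g$ we have $\dpr{\ch(f+ig)}{f+ig}=\dpr{\ch f}{f}+\dpr{\ch g}{g}$, so positivity need only be checked on real functions. If $\ch\ge0$ on a subspace $Y\subset H^2$, the Cauchy--Schwarz inequality reads
\begin{equation}\label{CS}
|\dpr{\ch f}{g}|^2\le\dpr{\ch f}{f}\dpr{\ch g}{g},\qquad f,g\in Y .
\end{equation}

\subsection{Weak and strong solutions of the profile equation}

\begin{proposition}\label{reg}
A real distributional solution $\phi\in H^2$ of \eqref{profile} belongs to $H^4$. If $d=1$, then $\phi\in H^5\subset C^4$ and $\cl_+\phi'=0$.
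\end{proposition}

\begin{proof}
The symbol of $\ca+\om$ is comparable to $|\xi|^4$ for large $\xi$. Hence $|\phi|^{p-1}\phi\in H^\sigma$ implies $\phi\in H^{\sigma+4}$, for any real $\sigma$. If $p\ge2$, then $\phi\in H^2\subset H^{s/p}\subset L^{2p}$, and we take $\sigma=0$.

If $p<2$, then $s<\frac d2$. Suppose that $\phi\in H^t$ with $0\le t\le s$. By the H\"older and Sobolev inequalities,
$$
\int|\phi|^{p-1}|\phi|\,|g|\le C\|\phi\|^{p-1}\|\phi\|_{H^t}\|g\|_{H^{s-t}},
$$
because $\frac{p-1}2+(\frac12-\frac td)+(\frac12-\frac{s-t}d)=1$. So we may take $\sigma=t-s$, which gives $\phi\in H^{t+4-s}$. Starting from $t=0$, we reach $\phi\in H^s$ in finitely many steps, and then $\phi\in H^4$.

If $d=1$, then $\phi$ is bounded and $C^1$, so $(|\phi|^{p-1}\phi)'=p|\phi|^{p-1}\phi'\in L^2$. Take $\sigma=1$ and differentiate \eqref{profile}.
\end{proof}

\subsection{Linearized problems and spectral stability}
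Perturb a traveling wave of \eqref{kaw} by $e^{-\mu t}z(x+\om t)$ and keep the linear terms. This gives
\begin{equation}\label{linK}
\p_x\cl_+z=\mu z .
\end{equation}
For \eqref{mixed} and \eqref{pure}, write $u=e^{-i\om t}(\phi+v_1+iv_2)$ with $v_1,v_2$ real. The linearized system is $\p_tv_1=-\cl_-v_2$, $\p_tv_2=\cl_+v_1$, and its eigenvalue problem is
\begin{equation}\label{linS}
-\cl_-z_2=\mu z_1,\qquad \cl_+z_1=\mu z_2 .
\end{equation}

\begin{definition}\label{def}
A wave is spectrally stable if its eigenvalue problem, \eqref{linK} or \eqref{linS}, has no non-zero complex-valued $H^2$ solution, in the sense of distributions, with $\Re\mu\ne0$.
\end{definition}

This implies stability as defined in \cite{PS}, where one only excludes $\Re\mu>0$ with $z\in H^5$, respectively $z_1,z_2\in H^4$.

\section{Variational construction}\label{s:var}

Let $m=m(\la)=\inf_{S_\la}I$. Put $\ka=b^2/4$ if $b>0$, and $\ka=0$ otherwise. By Plancherel's theorem,
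$$
Q[u]:=\dpr{(\ca+\ka)u}{u}\ge0 .
$$

\subsection{Preliminary steps}\label{s:steps}
The two lemmas in this subsection are standard. The quotient below is the one used in \cite{PS,FJMM}, and the translation argument goes back to Lieb \cite{Lieb} and Lions \cite{Lions}. For real $u\in H^2\setminus\{0\}$, let
$$
R[u]=\frac{(p+1)\,Q[u]\,\|u\|^{p-1}}{2\int|u|^{p+1}},\qquad\text{and set}\qquad \la_*=\big(\inf R\big)^{\frac2{p-1}}\in[0,\infty).
$$

\begin{lemma}\label{thr}
If $\la>\la_*$, then $m<-\ka\la/2$. Moreover, $\la_*=0$ in the ranges of $p$ stated in Theorems \ref{t1}, \ref{t3} and \ref{t4}.
\end{lemma}

\begin{proof}
The quotient $R$ is unchanged when $u$ is multiplied by a constant, and for $v\in S_\la$,
\begin{equation}\label{factor}
I[v]+\frac{\ka\la}2=\Big(\la^{-\frac{p-1}2}R[v]-1\Big)\frac1{p+1}\int|v|^{p+1}.
\end{equation}
This proves the first claim.

For the second, fix a real $\chi\in C_0^\infty(\R^d)$ equal to $1$ on the unit ball, and let $\ve\to0+$. Each function $u$ in the table has support of measure $O(N)$, and both $\|u\|^2$ and $\int|u|^{p+1}$ are comparable to $N$. Here $x=(x_1,x')$, and the first row includes \eqref{kaw} with $b\le0$.
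$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
\text{model}&u&N&Q[u]/N&R[u]\\ \hline
\eqref{pure},\ b\le0&\chi(\ve x)&\ve^{-d}&O(\ve^2)&O(\ve^{2-d(p-1)/2})\\
\eqref{mixed},\ b\le0&\chi(\ve^2x_1,\ve x')&\ve^{-d-1}&O(\ve^4)&O(\ve^{4-(d+1)(p-1)/2})\\
\eqref{kaw},\ b>0&\chi(\ve x)\cos(\sqrt{b/2}\,x)&\ve^{-1}&O(\ve^2)&O(\ve^{2-(p-1)/2})
\end{array}
$$
In the last row, we have used that $Q[u]=\|u''+\frac b2u\|^2$ and that $u''+\frac b2u=O(\ve)$ uniformly. In each case, $R[u]\to0$ in the stated range of $p$.
\end{proof}

From now on, $\la>\la_*$ is fixed.

\begin{lemma}\label{nonzero}
The infimum $m$ is finite, and some minimizing sequence converges, weakly in $H^2$ and strongly in $L^{p+1}_{loc}$, to a function $u\ne0$.
\end{lemma}

\begin{proof}
By \eqref{GN}, we have $I[v]\ge\frac12\|\De v\|^2-C\|\De v\|-C\|\De v\|^{s/2}$ on $S_\la$. Since $s<4$, it follows that $m$ is finite and that any minimizing sequence $u_n$ is bounded in $H^2$. As $Q\ge0$, Lemma \ref{thr} gives
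$$
\frac1{p+1}\int|u_n|^{p+1}\ge-\frac{\ka\la}2-I[u_n]\to-\frac{\ka\la}2-m>0 .
$$
Tile $\R^d$ by unit cubes $K$. The Sobolev inequality on each cube yields
$$
\int|u_n|^{p+1}\le\sup_K\|u_n\|_{L^{p+1}(K)}^{p-1}\sum_K\|u_n\|_{L^{p+1}(K)}^2\le C\sup_K\|u_n\|_{L^{p+1}(K)}^{p-1}\,\|u_n\|_{H^2}^2 .
$$
So, after translating each $u_n$, we have $\liminf_n\|u_n\|_{L^{p+1}([0,1]^d)}>0$. A subsequence converges weakly in $H^2$ and, by the compact embedding, strongly in $L^{p+1}_{loc}$. Its limit is therefore not zero.
\end{proof}

\subsection{Existence of the minimizer}
To a real function $u\in H^2$ \emph{of any mass}, we attach the number and the linear operator
$$
\om[u]=\frac1\la\Big(\frac{p-1}{p+1}\int|u|^{p+1}-2m\Big),\qquad \ch_u=\ca+\om[u]-|u|^{p-1}.
$$

\begin{lemma}\label{key}
For all real $u\in H^2$ and all $v\in S_\la$,
\begin{equation}\label{young}
2(I[v]-m)\le\dpr{\ch_uv}{v},
\end{equation}
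with equality if $u=v$. In particular, $\ch_u\ge0$ on $H^2$.
\end{lemma}

\begin{proof}
The right side of \eqref{young} minus the left side equals
$$
\int\Big(\frac{p-1}{p+1}|u|^{p+1}+\frac2{p+1}|v|^{p+1}-|u|^{p-1}v^2\Big)dx .
$$
The integrand is non-negative by Young's inequality, and it vanishes if $u=v$. Finally, $I[v]\ge m$, and every real function in $H^2$ is a multiple of some $v\in S_\la$.
\end{proof}

\begin{proposition}\label{exist}
If $u$ is the limit in Lemma \ref{nonzero}, then $\phi=\sqrt\la\,u/\|u\|$ solves \eqref{var}.
\end{proposition}

\begin{proof}
Let $u_n$ be the sequence from Lemma \ref{nonzero}. Passing to a subsequence, we may assume that $\om[u_n]\to\om_\infty$. Since the $L^{p+1}$ norm is weakly lower semicontinuous, $\om_\infty\ge\om[u]$. By \eqref{CS} and Lemma \ref{key},
$$
|\dpr{\ch_{u_n}u_n}{u}|^2\le2(I[u_n]-m)\,\dpr{\ch_{u_n}u}{u}\to0,
$$
as the last factor is bounded. The functions $|u_n|^{p-1}u_n$ are bounded in $L^{(p+1)/p}$ and converge locally in that space to $|u|^{p-1}u$, so they also converge weakly. Hence
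\begin{align*}
0&=\lim_n\Big(\dpr{\ca u_n}{u}+\om[u_n]\dpr{u_n}{u}-\int|u_n|^{p-1}u_nu\Big)\\
&=\dpr{\ca u}{u}+\om_\infty\|u\|^2-\int|u|^{p+1}\ \ge\ \dpr{\ch_uu}{u}.
\end{align*}
Since $\phi\in S_\la$ is a multiple of $u$, \eqref{young} now gives $2(I[\phi]-m)\le\dpr{\ch_u\phi}{\phi}\le0$.
\end{proof}

\subsection{Euler--Lagrange equation}

\begin{proposition}\label{EL}
Every minimizer $\phi$ of \eqref{var} solves \eqref{profile} with $\om=\om[\phi]>\ka$. Moreover,
\begin{equation}\label{pos}
\cl_-\phi=0,\qquad \cl_-\ge0\ \text{ on }H^2,\qquad \cl_+\ge0\ \text{ on }Y:=\{h\in H^2:\dpr h\phi=0\}.
\end{equation}
\end{proposition}

\begin{proof}
Set $\om=\om[\phi]$. Then $\om>-2m/\la>\ka$ and $\cl_-=\ch_\phi$. By Lemma \ref{key}, $\cl_-\ge0$ and $\dpr{\cl_-\phi}{\phi}=0$. By \eqref{CS}, $\cl_-\phi=0$, which is \eqref{profile}.

Let $h\in Y\cap S_\la$. The circle $\phi\cos t+h\sin t$ lies in $S_\la$, so $g(t)=I[\phi\cos t+h\sin t]$ is minimal at $t=0$. The function $g$ is $C^2$ by dominated convergence, with majorant $C(|\phi|+|h|)^{p+1}$ for the nonlinear term. Therefore
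$$
0\le g''(0)=\dpr{(\ca-p|\phi|^{p-1})h}{h}-\dpr{(\ca-|\phi|^{p-1})\phi}{\phi}=\dpr{\cl_+h}{h},
$$
where we have used \eqref{profile} and $\|\phi\|=\|h\|$.
\end{proof}

Lemma \ref{thr} and Propositions \ref{reg}--\ref{EL} prove Theorem \ref{t1}, together with the existence and regularity statements of Theorems \ref{t3} and \ref{t4}.

\section{Stability of the normalized waves}\label{s:stab}

Let $\phi$ be any minimizer of \eqref{var}.

\subsection{Weak non-degeneracy}
This property is part of the theorems, although the stability proof does not use it. We repeat the short argument of \cite{PS}. Let $\psi\in H^2$ satisfy $\cl_+\psi=0$, and put $c=\dpr\psi\phi/\la$. Then $\psi-c\phi\in Y$, so by \eqref{pos},
$$
0\le\dpr{\cl_+(\psi-c\phi)}{\psi-c\phi}=|c|^2\dpr{\cl_+\phi}{\phi}=-(p-1)|c|^2\int|\phi|^{p+1}.
$$
Hence $c=0$, that is, $\phi\perp\operatorname{Ker}\cl_+$.

\subsection{Spectral stability: Kawahara waves}
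Let $z\in H^2$ solve \eqref{linK} with $\Re\mu\ne0$, and set $w=\cl_+z$. Since $w\in H^{-2}$ and $w'=\mu z\in H^2$, we have $w\in H^3$. By Proposition \ref{reg},
$$
\mu\dpr z\phi=-\dpr{w}{\phi'}=-\dpr{z}{\cl_+\phi'}=0,
$$
so $z\in Y$. Next, the number $\dpr zw=\dpr{\cl_+z}{z}$ is real, and
$$
(\Re\mu)\dpr zw=\Re\dpr{w'}{w}=0 .
$$
Thus $\dpr{\cl_+z}{z}=0$. As $\cl_+\ge0$ on $Y$, \eqref{CS} shows that $w$ is orthogonal to $Y$. Therefore $w=c\phi$ for some constant $c$, and $\mu z=c\phi'$. Applying $\cl_+$, we get $\mu w=c\,\cl_+\phi'=0$. So $w=0$ and $z=w'/\mu=0$. This completes the proof of Theorem \ref{t2}.

\subsection{Spectral stability: fourth order NLS waves}
Let $z_1,z_2\in H^2$ solve \eqref{linS} with $\Re\mu\ne0$. Then $\mu\dpr{z_1}{\phi}=-\dpr{z_2}{\cl_-\phi}=0$, so $z_1\in Y$. By \eqref{pos}, the numbers
$$
\alpha=\dpr{\cl_+z_1}{z_1}=\mu\dpr{z_2}{z_1},\qquad \beta=\dpr{z_2}{\cl_-z_2}=-\bar\mu\dpr{z_2}{z_1}
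$$
are non-negative. They satisfy $\bar\mu\alpha+\mu\beta=0$, and taking real parts gives $\alpha=\beta=0$. By \eqref{CS}, $\cl_-z_2=0$. The first equation in \eqref{linS} now gives $z_1=0$, and the second gives $z_2=0$. This completes the proofs of Theorems \ref{t3} and \ref{t4}.

\end{document}
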